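# The $p$-adic twistor correspondence: essential image and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howe attached a twistor to every $\mathbb Q_p$-local system on a smooth rigid variety over a $p$-adic field. We extend his functor to all vector bundles on the relative Fargues–Fontaine curve, over any complete extension of $\mathbb Q_p$, and determine its essential image. The image consists of the twistors whose residue equals their geometric Sen operator in every infinitesimal family. Over an algebraically closed field, we prove that this functor and the constant one are the only natural twistor functors. We also extend Howe's inscribed torsors and his tangent bundle formula to all $p$-adic Lie groups.

## 1. Introduction

Let $L$ be a complete non-archimedean extension of $\mathbb Q_p$, let $C$ be a completed algebraic closure, and let $Z/L$ be a smooth rigid variety. Howe [H] attaches to $Z$ a functor $Z^{\rm lf}$ on nilpotent thickenings of Fargues–Fontaine curves. A *twistor* over $Z$ is a vector bundle on these thickened curves, together with an integrable connection along $Z$ that has a simple pole at $\infty$ (see §2).

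Forgetting the nilpotents sends a twistor to an object of $\mathrm{Vect}(X_Z)$, the category of vector bundles on the relative Fargues–Fontaine curve. This category contains the category $\mathrm{Loc}(Z)$ of $\mathbb Q_p$-local systems.

### Previous results

Suppose $L$ is a *$p$-adic field*, that is, discretely valued with perfect residue field.

* Using the Riemann–Hilbert functor of Liu–Zhu [LZ], Howe constructs a fully faithful exact tensor functor from $\mathrm{Loc}(Z)$ to twistors [H, Theorem A]. He notes that the construction also applies to de Rham bundles.
* For a torsor $\tilde Z\to Z$ under an open subgroup $K$ of $G(\mathbb Q_p)$, with $G$ a connected linear algebraic group, he constructs a torsor $\tilde Z^{\rm lf}\to Z^{\rm lf}$ and computes its tangent bundle [H, Theorem B].

For general $L$, Howe expects an extension to bundles with nilpotent geometric Sen operator, given a lift of $Z$ to $B_{\rm dR}^+$. He suggests that nilpotence is unnecessary [H, Remark 11.2.3]. He also expects $\tilde Z^{\rm lf}$ to be functorial in $K$ as a $p$-adic Lie group [H, §1.3].

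Over $C$, there are Riemann–Hilbert correspondences under liftability and smallness hypotheses [LMNQW, CLWYZ]. The strongest related result I know is due to Anschütz–Le Bras–Rodríguez Camargo–Scholze [ALRS]. For $Z$ smooth and partially proper over $\mathbb Q_p$ or over a perfectoid base, they identify perfect complexes on the relative Fargues–Fontaine curve with perfect complexes on a "twistor stack" $Z^{\mathrm{Div}^1}$. That category is different from Howe's. Where their theorem applies, I expect it to give another construction of the functor below. We do not use it.

To my knowledge, none of these works determines which of Howe's twistors come from bundles, or characterizes his functor. Both questions have content. A fixed bundle can underlie infinitely many twistors. Moreover, the *constant* functor, whose connections have no pole, is also a fully faithful exact tensor functor.

### New results

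Let $Y/C$ be smooth, let $\Lambda$ be an Artin local $\mathbb Q_p$-algebra with residue field $\mathbb Q_p$, and let $f:Y\times\operatorname{Spec}\Lambda\to Z_C$ be a morphism over $C$. Pulling a twistor back along $f$ and taking the fibre at $\infty$ gives a $v$-vector bundle on $Y$. This bundle has two Higgs fields: the residue of the connection, and the geometric Sen operator of Pan and Rodríguez Camargo. Call the twistor **holomorphic** if the two agree for every $f$.

**Theorem 1.** *For every $L$ and every smooth $Z/L$, forgetting nilpotents is an equivalence of exact tensor categories*
$$\{\text{holomorphic twistors over }Z\}\xrightarrow{\ \sim\ }\mathrm{Vect}(X_Z).$$
*Its inverse $\mathrm{Tw}$ commutes with pullback in $Z$ and with extension of $L$. If $L$ is a $p$-adic field, then $\mathrm{Tw}$ restricts to Howe's functor on $\mathrm{Loc}(Z)$.*

There is no hypothesis of nilpotence, smallness, liftability or partial properness.

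**Theorem 2.** *Let $L=C$, and let $\mathcal C(Z)$ denote either $\mathrm{Loc}(Z)$ for all $Z$, or $\mathrm{Vect}(X_Z)$ for all $Z$. Suppose $F$ assigns to each smooth $Z/C$ and each $\mathcal V\in\mathcal C(Z)$ a twistor with underlying bundle $\mathcal V$, compatibly with morphisms, tensor products and pullbacks. Then $F$ is either the constant functor or $\mathrm{Tw}$.*

We impose no continuity condition on $F$ and no relation to Sen theory.

**Theorem 3.** *Let $L$ be arbitrary, let $K$ be any $p$-adic Lie group with Lie algebra $\mathfrak k$, and let $\tilde Z\to Z^\diamond$ be a $K$-torsor. Then $\tilde Z$ underlies an inscribed $K^{\rm lf}$-torsor $\tilde Z^{\rm lf}\to Z^{\rm lf}$. It is functorial in $(Z,K,\tilde Z)$ for all continuous homomorphisms of Lie groups, and it agrees with Howe's torsor when that is defined. Over $\tilde Z^{\rm lf}$,*
$$T_{\tilde Z^{\rm lf}}=\big(\mathfrak k\otimes \mathrm{BC}(\mathcal O(\infty))\big)\times_{\mathfrak k\otimes\mathrm{gr}^{-1}\mathbb B_{\rm dR}}T_{Z^{\rm lf}}.$$
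*Here $\mathrm{BC}$ denotes global sections on the thickened curve. The first map is the polar part, and the second restricts on $\tilde Z$ to the geometric Sen morphism.*

The main external input is geometric Sen theory, recalled in §3. Obtaining a connection by differentiating a Galois action is an idea of Sen and Fontaine; I use it in the locally analytic form of Berger–Colmez and Pan. The Taylor series argument in Proposition 2.3 follows [H, §7.2].

**Notation.** Write $\mathbb B^+=\mathbb B^+_{\rm dR}$. A *$v$-bundle* is a finite locally free $\hat{\mathcal O}$-module on the $v$-site. Fix compatible roots of unity $\zeta_{p^m}\in C$. They determine Fontaine's element $t$ and trivialize Tate twists. Over $L$, the letter $t$ denotes any local generator of $\ker(\mathbb B^+\to\hat{\mathcal O})$. Put $\mathbb T^d=\operatorname{Spa}C\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$ and $\mathbb T=\mathbb T^1$.

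## 2. Twistors as lattices

For an affinoid perfectoid $P$ over $L$, let $X_P$ be the schematic Fargues–Fontaine curve of its tilt, with its divisor $\infty$. An object $\mathcal V\in\mathrm{Vect}(X_Z)$ is a compatible family of bundles on the curves $X_P$, for $P\to Z$. Its completion at $\infty$ is a $\mathbb B^+$-local system $\mathbb M$. We write $E=\mathbb M/t$.

We use the test objects of [H, §§1.2, 4.6]. A *test object* is $\mathcal X=\operatorname{Spec}_{X_P}(\mathcal O\oplus\mathcal I)$, where $\mathcal I$ is a nilpotent ideal and each $\mathcal I^k/\mathcal I^{k+1}$ is a vector bundle with pointwise nonnegative slopes. Morphisms cover maps $P'\to P$.

Let $B_{\mathcal X}=\mathbb B^+(P)\oplus I^+$ be the completion of $\mathcal O_{\mathcal X}$ at $\infty$. Then $Z^{\rm lf}(\mathcal X)$ is the set of $L$-morphisms $z:\operatorname{Spa}(B_{\mathcal X}/t)\to Z$. We write $\bar z\in Z(P)$ for the reduction of $z$.

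A twistor [H, §11.1] is a compatible family of bundles on the pairs $(\mathcal X,z)$. Away from $\infty$, each bundle is identified with the constant extension of its reduction, by an isomorphism that is the identity modulo $\mathcal I$. This connection must have a simple pole. By Beauville–Laszlo gluing [H, §8.3], a twistor is therefore a bundle $\mathcal V\in\mathrm{Vect}(X_Z)$ together with the following structure on $\mathbb M$.

**Definition 2.1.** A *twistor structure* on $\mathbb M$ is a family of finite projective $B_{\mathcal X}$-lattices
$$\mathcal L_z\subset N_z:=\mathbb M(\bar z)\otimes_{\mathbb B^+(P)}B_{\mathcal X}[1/t].$$
The family must be compatible with base change, must equal $\mathbb M(\bar z)$ when $\mathcal I=0$, and must satisfy the following condition.

For a tangent vector $v\in Z^{\rm lf}(\mathcal X[\epsilon])$ at $z$, write $\mathcal L_v=(1+\epsilon A)\mathcal L_z[\epsilon]$, with $A\in\operatorname{End}(N_z)/\operatorname{End}(\mathcal L_z)$. Then $tA$ preserves $\mathcal L_z$.

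The *residue* is $\operatorname{Res}(v)=tA\in\operatorname{End}(\mathcal L_z/t)$.

Morphisms of twistors are morphisms in $\mathrm{Vect}(X_Z)$ that preserve the lattices. The constant structure is $\mathcal L_z=\mathbb M(\bar z)\otimes B_{\mathcal X}$.

**Lemma 2.2.** *Twistor structures on $\mathbb M$ glue in the étale topology of $Z$. On a torsor under a profinite group $G$, a sheaf of lattices descends to the base if every $g\in G$ preserves it.*

*Proof.* Lattices form a $v$-sheaf [H, §6.1]. For $U\to Z$ étale we have $U^{\rm lf}=U^\diamond\times_{Z^\diamond}Z^{\rm lf}$. This gives the first claim.

An element of $\mathbb B^+(P)[1/t]$ that is integral at all geometric points is integral, as one sees from its leading coefficient. So equality of lattices can be checked at geometric points. If $S$ is the torsor, each geometric point of $S\times\underline G$ lies in some $S\times\{g\}$. The descent condition follows. ∎

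Let $f:Y\times\operatorname{Spec}\Lambda\to Z_C$ be as in the introduction, with reduction $\bar f:Y\to Z_C$. Each $P\to Y$ gives a point of $Z^{\rm lf}(X_P\times\operatorname{Spec}\Lambda)$. We obtain a sheaf of lattices $\mathcal L_f\subset\bar f^*\mathbb M[1/t]\otimes\Lambda$ on $Y_v$.

### Coordinates

Let $U/C$ have an étale map to $\mathbb T^d$. Put $\Lambda_n=\mathbb Q_p[u_1,\dots,u_d]/(u)^{n+1}$ and $\partial_i=\partial/\partial u_i$. Let $f_n:U\times\operatorname{Spec}\Lambda_n\to U$ be the extension of the identity with $f_n^*T_i=T_ie^{u_i}$.

A *jet system* on $\mathbb M$ is a sequence of sheaves of $\mathbb B^+\otimes\Lambda_n$-lattices $\mathcal L_n\subset\mathbb M[1/t]\otimes\Lambda_n$ such that $\mathcal L_0=\mathbb M$, each $\mathcal L_{n+1}$ reduces to $\mathcal L_n$, and
$$t\partial_i\mathcal L_{n+1}\subset\mathcal L_n. \tag{2.1}$$
By the Leibniz rule, $t\partial_i$ induces a *linear* endomorphism $\rho_i$ of $\mathcal L_n/t$.

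**Proposition 2.3.** *The map $\mathcal L\mapsto(\mathcal L_{f_n})_n$ is a bijection from twistor structures to jet systems.*

*To describe the inverse at a point $z$, write $T_i(z)=T_i(\bar z)e^{a_i}$ with $a_i\in I^+/t$, and choose lifts $\tilde a_i\in I^+$. For large $n$, the lattice $\mathcal L_z$ is spanned by the elements $l(\tilde a)$ with $l(u)\in\mathcal L_n(\bar z)$. Moreover*
$$\operatorname{Res}(v)\,l(\tilde a)=\sum_i d\log T_i(v)\cdot(t\partial_il)(\tilde a). \tag{2.2}$$

*Proof.* Start with a jet system and define $\mathcal L_z$ as stated. Another lift has the form $\tilde a+tb$ with $b_i\in I^+$, and
$$l(\tilde a+tb)=\sum_\alpha\frac{b^\alpha}{\alpha!}\big((t\partial)^\alpha l\big)(\tilde a).$$
The sum is finite. Hence (2.1) shows that $\mathcal L_z$ is independent of the lift, and so compatible with base change. The identity
$$l(\tilde a+\epsilon\tilde c)=l(\tilde a)+\epsilon\sum_i\tilde c_i\,(\partial_il)(\tilde a)$$
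gives the simple pole condition and (2.2). Evaluating at $f_n$ recovers $\mathcal L_n$.

Conversely, start with a twistor structure. Base change along $\Lambda_{n+1}\to\Lambda_n[\epsilon]$, $u_j\mapsto u_j+\delta_{ij}\epsilon$, turns the simple pole condition into (2.1). It remains to show that the resulting jet system determines $\mathcal L_z$ on an arbitrary test object.

Let $D\subset X_P$ be the pullback of a closed point of $X_C$ other than $\infty$. The scheme $X_P\setminus D$ is affine and contains $\infty$. So for some $m\ge0$, all the $a_i$ lift to global sections $\tilde a_i$ of $\mathcal I(mD)$. Put
$$\mathcal X'=\operatorname{Spec}_{X_P}\Big(\mathcal O+\sum_{k\ge1}\mathcal I^k(kmD)\Big).$$
Splitting the filtration $(\mathcal I^k)$ locally shows that the graded pieces of $\mathcal O_{\mathcal X'}$ are $(\mathcal I^k/\mathcal I^{k+1})(kmD)$. Thus $\mathcal X'$ is a test object.

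The map $\mathcal X'\to\mathcal X$ is an isomorphism near $\infty$, and $u_i\mapsto\tilde a_i$ defines a map $\mathcal X'\to X_P\times\operatorname{Spec}\Lambda_n$. Base change along these two maps gives the stated formula for $\mathcal L_z$. ∎

**Lemma 2.4.** *Suppose two jet systems on $\mathbb M$ satisfy $\mathcal L_n=\mathcal L'_n$. Then*
$$\mathcal L'_{n+1}=(1+\delta/t)\mathcal L_{n+1}$$
*for a unique homogeneous polynomial $\delta(u)$ of degree $n+1$ with coefficients in $\operatorname{End}(E)$. On $\mathcal L_n/t$, the difference $\rho_i'-\rho_i$ is the composite*
$$\mathcal L_n/t\twoheadrightarrow E\xrightarrow{\ \partial_i\delta\ }E\otimes(u)^n\Lambda_n\hookrightarrow\mathcal L_n/t.$$

*Proof.* Locally choose bases $l,l'$ of $\mathcal L_{n+1},\mathcal L'_{n+1}$ with the same image in $\mathcal L_n$. Then $l'=l+A\,l(0)$, where $A$ is homogeneous of degree $n+1$ with coefficients in $\operatorname{End}(\mathbb M)[1/t]$. These coefficients are well defined modulo $\operatorname{End}(\mathbb M)$.

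The element $t\partial_il'-t\partial_il=t(\partial_iA)\,l(0)$ lies in $\mathcal L_n$ and vanishes modulo $(u)^n$. It therefore lies in $\mathbb M\otimes(u)^n\Lambda_n$. By Euler's identity, $tA$ is integral. Take $\delta=tA\bmod t$. ∎

We call $\delta$ the *difference tensor*.

## 3. Input from Sen theory

A *toric affinoid* is $U=\operatorname{Spa}R$ with a map to $\mathbb T^d$ that is a composite of rational embeddings and finite étale maps. Adjoining the $T_i^{1/p^m}$ gives $U_m=\operatorname{Spa}R_m$. The perfectoid limit $U_\infty=\operatorname{Spa}R_\infty$ is a torsor over $U$ under $\Gamma=\mathbb Z_p^d$, whose generators satisfy $\gamma_iT_j^{1/p^m}=\zeta_{p^m}^{\delta_{ij}}T_j^{1/p^m}$. On locally analytic vectors, write $\nabla_i$ for the derivative along $\gamma_i$.

Call $U$ *adapted* to a $v$-bundle $E$ if $W=E(U_\infty)$ is free over $R_\infty$. Adapted affinoids cover any smooth space over $C$ in the étale topology. Indeed, $W$ is free on a rational cover of $U_\infty$, and such a cover comes from some $U_m$.

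We use the following results of Pan [P] for curves and Rodríguez Camargo in general; see [RC, Theorems 1.0.3 and 1.0.4, and §§2–3].

**(S1)** If $U$ is adapted to $E$, then $W^{\rm la}$ is finite free over $R_\infty^{\rm la}=\bigcup_mR_m$, and $W=R_\infty\otimes_{R_\infty^{\rm la}}W^{\rm la}$. The higher locally analytic vectors of $W$ vanish. In particular, a surjection of Banach representations with kernel $W$ is surjective on locally analytic vectors.

**(S2)** Let $\theta_i$ be the linear extension of $\nabla_i$ from $W^{\rm la}$ to $W$. The *geometric Sen operator* $\theta_E=\sum_i\theta_i\,d\log T_i$ is independent of the chart, functorial in $E$, and compatible with pullback along maps of smooth rigid spaces over $C$.

**(S3)** Suppose $\mathbb L$ comes from a torsor under a compact group $K\subset\mathrm{GL}_r(\mathbb Q_p)$. Then the operators $\theta_i$ of $\mathbb L\otimes\hat{\mathcal O}$ are sections of $\mathfrak k\otimes\hat{\mathcal O}$, where $\mathfrak k\subset\operatorname{End}\mathbb L$ is the adjoint local system.

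By (S1), a global section of a $v$-bundle has coordinates in some $R_m$ with respect to a locally analytic basis. Hence *a section that vanishes at all classical points is zero*.

Now let $U$ be adapted to $\mathbb M/t$. Put $B=\mathbb B^+(U_\infty)$ and $M=\mathbb M(U_\infty)$. The *pro-analytic vectors* are $M^{\rm pa}=\varprojlim_k(M/t^k)^{\rm la}$. Multiplication by $t$ is an equivariant closed embedding $M/t^k\to M/t^{k+1}$, so
$$M^{\rm pa}\cap tM=tM^{\rm pa}. \tag{3.1}$$

**Lemma 3.1.** *Let $\mathcal L\subset\mathbb M[1/t]\otimes\Lambda$ be a sheaf of lattices that reduces to $\mathbb M$. Denote its sections on $U_\infty$ by the same letter.*

1. *The map $\mathcal L^{\rm pa}\to(\mathcal L/t)^{\rm la}$ is onto, and $\mathcal L$ has a pro-analytic basis over $B\otimes\Lambda$. Any such basis is a basis of $\mathcal L^{\rm pa}$ over $B^{\rm pa}\otimes\Lambda$.*
2. *We have $\mathcal L^{\rm pa}=\mathcal L\cap(M^{\rm pa}[1/t]\otimes\Lambda)$, compatibly with the $\nabla_i$.*
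3. *The derivation $\nabla_i/t$ preserves $B^{\rm pa}$. If $\tilde a\in B^{\rm pa}$ lifts $a\in R$, then $\nabla_i\tilde a/t$ lifts $T_i\,\partial a/\partial T_i$.*

*Proof.* (1) The maps $\mathcal L/t^{k+1}\to\mathcal L/t^k$ and $\mathcal L/t\to M/t$ are composites of surjections with kernel $M/t$. By (S1), locally analytic vectors lift through them. By Nakayama's lemma, a lift of a basis of $M/t$ is a basis.

Suppose $x$ is pro-analytic, with coordinates $b$ in a pro-analytic basis. Let $G(\gamma)$ be the matrix of $\gamma$ in that basis. Then $\gamma(b)$ is $G(\gamma)^{-1}$ applied to the coordinates of $\gamma(x)$. Modulo each $t^k$, this is a locally analytic function of $\gamma$.

(2) For large $k$ we have $t^k\mathcal L\subset M\otimes\Lambda$ and $t^k(M\otimes\Lambda)\subset\mathcal L$. Equivariant $B$-linear maps are continuous and so preserve pro-analytic vectors. Now apply (3.1) to $\mathcal L$.

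(3) The operator $\nabla_i$ kills $R_\infty^{\rm la}$, so (3.1) gives the first claim. Thus $\nabla_i/t$ induces a $C$-linear derivation of $B^{\rm pa}/t=\bigcup R_m$. It sends $T_j$ to $\delta_{ij}T_j$, because $\gamma_i[T_j^\flat]=e^{\delta_{ij}t}[T_j^\flat]$. Finally, a $C$-derivation $R\to\bigcup R_m$ is determined by its values on the $T_j$. To see this, evaluate at classical points, where the $dT_j$ span the cotangent space. ∎

## 4. Proof of Theorem 1

In the notation of §2, a twistor structure is holomorphic if
$$\theta_{\mathcal L_f/t}(\xi)=\operatorname{Res}(df(\xi))$$
for every $f:Y\times\operatorname{Spec}\Lambda\to Z_C$ and every local vector field $\xi$ on $Y$.

This condition is étale local and stable under pullback. Changing the roots of unity multiplies both sides by the same element of $\mathbb Z_p^\times$. So the condition is also stable under $\operatorname{Gal}(\bar L/L)$.

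**Lemma 4.1.** *Let $U$ be étale over $\mathbb T^d$. A twistor structure over $U$ is holomorphic if and only if its jet system satisfies*
$$\theta_{\mathcal L_n/t}=\sum_i\rho_i\,d\log T_i\qquad\text{for all }n. \tag{4.1}$$

*Proof.* By (2.2), equation (4.1) is the holomorphy condition for $f=f_n$.

Assume (4.1) and let $f$ be arbitrary. We may suppose that $Y$ is toric and adapted to $\bar f^*E$. Let $S_j$ be its coordinates, put $\xi_j=S_j\,\partial/\partial S_j$, and let $\nabla_j$ refer to $Y_\infty$. Write $f^*T_i=\bar f^*T_i\cdot e^{a_i}$ with $a_i\in\mathcal O(Y)\otimes\mathfrak m_\Lambda$.

Take $n$ large. By Lemma 3.1, over $Y_\infty$ we can choose pro-analytic lifts $\tilde a_i\in B^{\rm pa}\otimes\mathfrak m_\Lambda$ and a pro-analytic basis $l(u)$ of $\bar f^*\mathcal L_{n+1}$. By (4.1) and (S2),
$$\nabla_jl=\sum_i\xi_j(\log\bar f^*T_i)\,t\partial_il\quad\text{in }\bar f^*\mathcal L_n/t.$$

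The basis $l(\tilde a)$ of $\mathcal L_f$ is pro-analytic by Lemma 3.1(2). The chain rule and Lemma 3.1(3) give, in $\mathcal L_f/t$,
$$\begin{aligned}\nabla_j\big(l(\tilde a)\big)&=(\nabla_jl)(\tilde a)+\sum_i\frac{\nabla_j\tilde a_i}{t}\,(t\partial_il)(\tilde a)\\&=\sum_i\big(\xi_j(\log\bar f^*T_i)+\xi_j(a_i)\big)\,(t\partial_il)(\tilde a).\end{aligned}$$
The coefficient in the last line is $d\log T_i(df(\xi_j))$. By (2.2), this line equals $\operatorname{Res}(df(\xi_j))\,l(\tilde a)$, as required. ∎

**Proposition 4.2.** *Every $\mathbb B^+$-local system $\mathbb M$ on $Z$ has exactly one holomorphic twistor structure.*

*Proof. Uniqueness.* We may work over $C$, in coordinates. Suppose two holomorphic jet systems agree in order $n$. By (4.1), their operators $\rho_i$ on $\mathcal L_n/t$ agree. By Lemma 2.4, all partial derivatives of their difference tensor vanish. This tensor is homogeneous of positive degree, so it is zero. The systems therefore agree in order $n+1$. Conclude by induction and Proposition 2.3.

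*Local existence.* Let $U$ be adapted to $\mathbb M/t$. Define
$$\tau=\exp\Big(\frac1t\sum_iu_i\nabla_i\Big):\ M^{\rm pa}\longrightarrow M^{\rm pa}[1/t]\otimes\Lambda_n. \tag{4.2}$$
The series is finite because the $u_i$ are nilpotent. We have $\tau(bm)=\tau(b)\tau(m)$, and $\tau(B^{\rm pa})\subset B^{\rm pa}\otimes\Lambda_n$ by Lemma 3.1(3).

Let $\mathcal L_n$ be the $B\otimes\Lambda_n$-span of $\tau(M^{\rm pa})$. If $e$ is a pro-analytic basis of $M$, then $\tau(e)$ spans $\mathcal L_n$. Since $\tau(e)\equiv e\bmod(u)$, the module $\mathcal L_n$ is a lattice with basis $\tau(e)$. The map $\tau$ commutes with $\Gamma$, so $\mathcal L_n$ descends to $U$ by Lemma 2.2. Moreover,
$$t\partial_i\tau(e)=\tau(\nabla_ie)=\nabla_i\tau(e).$$
The first equality gives (2.1). The basis $\tau(e)$ is pro-analytic by Lemma 3.1(2), so the equality of the outer terms gives (4.1). By Lemma 4.1, we have a holomorphic structure over $U$.

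*Gluing.* By uniqueness, these structures agree on overlaps, and they glue over $Z_C$. Again by uniqueness, the result is invariant under $\operatorname{Gal}(\bar L/L)$. It descends to $Z$ by Lemma 2.2. ∎

Define $\mathrm{Tw}(\mathcal V)$ to be $\mathcal V$ with this structure. The map (4.2) commutes with morphisms of $\mathbb B^+$-local systems and with extension of the ground field. It also satisfies $\tau(m\otimes m')=\tau(m)\otimes\tau(m')$. Thus $\mathrm{Tw}$ is a tensor functor, and it is inverse to the forgetful functor.

Compatibility with pullback follows from uniqueness. A short complex of vector bundles on $\mathcal X$ is short exact if and only if its reduction to $X_P$ is. So the equivalence is exact in both directions.

**Comparison with Howe's functor.** Let $L$ be a $p$-adic field and $\mathbb M=\mathbb L\otimes\mathbb B^+$. Howe's lattice at $z$ is the pullback of $\mathrm{Fil}^0\mathcal{RH}(\mathbb L)$ along any lift $j$ of $z$ to $B_{\mathcal X}$. It is placed inside $N_z$ by the Taylor isomorphism between $j$ and its reduction $\bar j$ [H, §§7.3, 11.2].

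Work on an adapted chart $U$ and put $V_i=t^{-1}\log(T_i/[T_i^\flat])$. On $U_\infty$, the completed sheaf $\mathrm{Fil}^0\mathcal O\mathbb B_{\rm dR}$ is the $t$-adic completion of $\mathbb B^+[V_1,\dots,V_d]$ [DLLZ, §2.3]. We have $\gamma^aV=V-a$ for $a\in\mathbb Z_p^d$, and $T_i\,\partial/\partial T_i$ acts as $t^{-1}\partial/\partial V_i$. The sections of $\mathrm{Fil}^0\mathcal{RH}(\mathbb L)$ on $U$ are the $\Gamma$-invariant elements $s(V)$ of the completion of $M[V]$.

For $f_n$, choose the lift $j:T_i\mapsto[T_i^\flat]e^{u_i}$. Then $\bar j^*s=s(0)$, so Howe's lattice is spanned by the Taylor series $s(u/t)$. Substituting $V=a$ in the equation $\gamma^as=s$ gives
$$\gamma^a(s(0))=s(a).$$
Hence $s(0)$ is pro-analytic and $\tau(s(0))=s(u/t)$. So Howe's lattice is contained in $\mathcal L_n$. Both lattices reduce to $M$, so they are equal. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

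The main work concerns spaces $U$ étale over $\mathbb T$. On these spaces we view $\theta$ as an endomorphism, using the form $d\log T$.

A *derivation* $\phi$ is a family of endomorphisms $\phi_{\mathcal V}$ of $E=\mathcal V|_\infty$, for all such $U$ and all $\mathcal V\in\mathcal C(U)$, with the following properties:

* it commutes with morphisms in $\mathcal C(U)$ and with pullback along maps over $\mathbb T$;
* $\phi_{\mathcal V\otimes\mathcal V'}=\phi_{\mathcal V}\otimes1+1\otimes\phi_{\mathcal V'}$;
* it vanishes on objects pulled back from $\operatorname{Spa}C$.

Suppose two assignments of twistor structures on these spaces respect morphisms, tensor products and pullbacks over $\mathbb T$, and are constant on objects pulled back from $\operatorname{Spa}C$. If they agree in order $n$, their difference tensors have the form $\phi\,u^{n+1}$. The construction in Lemma 2.4 shows that $\phi$ is a derivation.

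The functor $F$ is such an assignment, because the only twistor structure over a point is the constant one.

### 5.1. Derivations are controlled by the Sen operator

**Lemma 5.1.** *Let $\phi$ be a derivation, $\mathcal V\in\mathcal C(U)$ and $x\in U(C)$. There is an étale map $Y\to U$, with $Y\cong\mathbb T$ and with $x$ in its image, such that $W=E(Y_\infty)$ satisfies $\phi W\subset\theta W$.*

*Proof.* Choose a small disc around $x$. If $\mathcal C=\mathrm{Loc}$, shrink it until the local system has a $\mathbb Z_p$-lattice $\mathbb L^\circ$ that is trivial modulo $p^3$. This is possible because étale maps are local isomorphisms at classical points.

Let $Y\cong\mathbb T$ be a circle through $x$ inside this disc, with coordinate $S$. In this proof, $R$, $R_\infty$, $\gamma$ and $\nabla$ refer to $S$. The module $W$ is free, since it descends to a projective module over some $R_m$, which is a principal ideal domain.

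Choose a locally analytic basis of $W$, and replace $Y$ by $Y_m\cong\mathbb T$ for large $m$. By (S1), we then have $W=H\otimes_RR_\infty$, where the $R$-span $H$ of the basis is stable under $\phi$ and $\nabla$, and $\gamma=\exp\nabla$ on $H$. On $H$, the operator $\nabla$ is a unit of $R$ times $\theta$.

It suffices to prove that
$$\phi\text{ acts as zero on }H^1_v(Y,E)=W/(\gamma-1)W. \tag{5.1}$$
Indeed, (5.1) gives $\phi H\subset(\gamma-1)W$. Discarding the non-integral powers of $S$ defines a $\gamma$-equivariant projection $W\to H$. Applying it gives $\phi H\subset(\gamma-1)H\subset\nabla H$.

Consider an extension $0\to\mathcal V\to\mathcal V'\to\mathcal N\to0$ in $\mathcal C(Y)$, where $\mathcal N$ has rank one and is pulled back from $\operatorname{Spa}C$. Its fibre at $\infty$ defines a class in $H^1_v(Y,E)$. Since $\phi_{\mathcal N}=0$, the map $\phi_{\mathcal V'}$ takes values in $E$, and it extends $\phi_{\mathcal V}$. So $\phi$ kills this class. To prove (5.1), we show that such classes generate $H^1_v(Y,E)$ over $R$.

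*The case of vector bundles.* Let $D$ be as in Proposition 2.3. Any $w\in W$ lifts to a section $\tilde w\in H^0(X_{Y_\infty},\mathcal V(mD))$ for some $m$. This space is a Banach representation of $\Gamma=\mathbb Z_p$. By Mahler's theorem,
$$\gamma^a\longmapsto\sum_{k\ge1}\binom ak(\gamma-1)^{k-1}\tilde w$$
is a continuous cocycle. By descent, it defines an extension of $\mathcal O(-mD)$ by $\mathcal V$ whose class at $\infty$ is that of $w$.

*The case of local systems.* We first show that $H^2(Y,\mathbb F_p)=0$. By Artin–Schreier theory and the Hochschild–Serre spectral sequence, this group is the quotient of $C^\flat\langle S^{\pm1/p^\infty}\rangle$ by the images of $\mathrm{Frob}-1$ and $\gamma-1$. The first image contains the constants and all topologically nilpotent elements. The second contains every $cS^\alpha$ with $\alpha\ne0$. So the quotient vanishes.

Let $\kappa$ be the class of the torsor $Y_\infty\to Y$, and let $(e_i)$ be a basis of $\mathbb L^\circ/p^3$. By the vanishing just proved, the classes $\kappa e_i$ lift successively modulo all powers of $p$. They therefore lift to classes $\eta_i\in H^1(Y,\mathbb L^\circ)$.

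By almost acyclicity on $Y_\infty$ (see [S, §§4–5]), the group $H^1(Y,\hat{\mathcal O}^+/p^3)$ is almost isomorphic to
$$\bigoplus_{\alpha\in\mathbb Z[1/p]}\mathcal O_C/(p^3,\zeta^\alpha-1)\cdot S^\alpha,\qquad\text{where }\gamma S^\alpha=\zeta^\alpha S^\alpha.$$
The terms with $\alpha\notin\mathbb Z$ are killed by $p$. Hence $p^2H^1(Y,\hat{\mathcal O}^+/p^3)\subset R^\circ\kappa$. It follows that
$$Q=H^1(Y,\mathbb L^\circ\otimes\hat{\mathcal O}^+)\Big/\sum_iR^\circ\eta_i$$
satisfies $p^2Q=p^3Q$.

The module $Q$ is a cokernel of derived $p$-complete modules. So $Q$ and $p^2Q$ are derived $p$-complete, and derived Nakayama gives $p^2Q=0$. After inverting $p$, the $\eta_i$ generate $H^1_v(Y,E)$. They are classes of extensions of local systems, as required. ∎

We now introduce test objects for derivations. Define two local systems on $\mathbb T$, both trivial on $\mathbb T_\infty$:

* $\chi$ has a basis $e$ with $\gamma e=\exp(p^2)e$. Its Sen operator is $p^2$.
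* $\mathbb K$ has a basis $e_1,e_2$ with $\gamma=1+N$, where $Ne_2=e_1$ and $Ne_1=0$. Its Sen operator is $N$.

For $x\in\mathbb T(C)$ and $b\in C$, let $\chi_{x,b}$ be the pullback of $\chi$ under $T\mapsto\exp(b\log(T/x))$, defined on a small disc around $x$. Its Sen operator is $p^2b$.

**Lemma 5.2.** *A derivation that vanishes on $\mathbb K$ and on all the $\chi_{x,b}$ is zero.*

*Proof.* Fix a classical point $x$, and identify a neighbourhood of it with a disc in $\mathbb T$. Lemma 5.1 gives $\operatorname{im}\phi_x\subset\operatorname{im}\theta_x$ for every object. On dual objects, both operators act by minus the transpose. Hence $\ker\theta_x\subset\ker\phi_x$ for every object.

Given $\mathcal V$, the Jordan normal form provides a direct sum $\mathcal V'$ of objects $\chi_{x,b}\otimes\operatorname{Sym}^k\mathbb K$, together with an isomorphism $\iota:E'_x\to E_x$ that commutes with $\theta_x$. Thus $\iota\in\ker\theta_x$ for the object $\mathcal Hom(\mathcal V',\mathcal V)$. It follows that $\iota$ commutes with $\phi_x$.

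Since $\phi_{\mathcal V'}=0$, the endomorphism $\phi_{\mathcal V}$ vanishes at $x$. This holds at all classical points, so $\phi_{\mathcal V}=0$. ∎

### 5.2. Determination of $F$

**Step 1: the values on $\chi$ and $\mathbb K$.** Let $A$ be the Sen operator of either object. We claim that its jet system under $F$ is
$$\exp(hA/t)\,(\mathbb M\otimes\Lambda_n)$$
for a unique $h(T,u)\in u\,\mathcal O(\mathbb T)[[u]]$.

For $\chi$, the lattice has a local generator $\exp(g)e$. For $\mathbb K$, functoriality for $\mathbb Q_p\to\mathbb K\to\mathbb Q_p$ gives a local basis $e_1,\ e_2+ge_1$. In both cases $g\in\mathbb B^+[1/t]\otimes u\Lambda_n$ is unique modulo $\mathbb B^+\otimes u\Lambda_n$. By (2.1), $tg$ is integral. Its reduction $h$ has coefficients in $\hat{\mathcal O}(\mathbb T)=\mathcal O(\mathbb T)$, which proves the claim.

Let $m:\mathbb T^2\to\mathbb T$ be multiplication. Then $m^*\chi=\chi\boxtimes\chi$. Also $m^*\mathbb K$ embeds in $\mathbb K\boxtimes\mathbb K$, as the span of $e_1\otimes e_1$ and $e_2\otimes e_1+e_1\otimes e_2$. In both cases the compatibilities of $F$ give
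$$h(TT',u+u')=h(T,u)+h(T',u').$$
So $h$ is a constant multiple of $u$. Write $h=\mu u$ for $\chi$ and $h=\lambda u$ for $\mathbb K$, with $\mu,\lambda\in C$.

By Proposition 2.3, for any $f:U\to\mathbb T$ the jet system of $F(f^*\chi)$ is obtained from the constant one by multiplying by
$$\exp\Big(\frac{p^2\mu}{t}\log\frac{f(Te^u)}{f(T)}\Big). \tag{5.2}$$
For $F=\mathrm{Tw}$, formula (4.2) gives $\mu=\lambda=1$.

**Step 2: $\mu=\lambda$.** Let $\phi$ be the derivation given by the first-order difference between the constant functor and $F$. Take $f=\exp(p^2(T-1)^2)$ and $\mathcal V=f^*\chi\otimes\mathbb K$. On $\mathcal V$,
$$\theta=q+N,\qquad\phi=\mu q+\lambda N,\qquad\text{where }q=2p^4T(T-1).$$

Apply Lemma 5.1 at $x=1$. Since $\phi-\mu\theta=(\lambda-\mu)N$, for each $w\in W$ there is $w'\in W$ with
$$(\lambda-\mu)Nw=(q+N)w'.$$
Applying $N$ gives $qNw'=0$. The module $W$ is free over the domain $C\langle S^{\pm1/p^\infty}\rangle$, so $Nw'=0$. Thus $(\lambda-\mu)NW\subset qW$. At a point above $x$, the function $q$ vanishes and $N$ does not. Hence $\lambda=\mu$.

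**Step 3: $F$ is a rescaling of $\mathrm{Tw}$ on curves.** Choose a lift $\tilde\lambda\in B_{\rm dR}^+(C)$ of $\lambda$. On spaces étale over $\mathbb T$, let $F_\lambda$ be the base change of the jet system of $\mathrm{Tw}$ along $u\mapsto\tilde\lambda u$.

This satisfies (2.1). It respects morphisms, tensor products and pullbacks over $\mathbb T$, and it is constant on objects pulled back from $\operatorname{Spa}C$. By Steps 1 and 2, $F$ and $F_\lambda$ agree to all orders on $\mathbb K$ and on every $\chi_{x,b}$.

Suppose they agree in order $n$ on all objects. Their difference in order $n+1$ is a derivation, which vanishes by Lemma 5.2. By induction, $F=F_\lambda$ on all spaces étale over $\mathbb T$.

**Step 4: $\lambda\in\{0,1\}$.** Apply Step 3 to $f^*\chi$ with $f=\exp(p^2T)$. By (5.2), the equality $F=F_\lambda$ says that
$$\lambda\,p^4T(e^u-1)=p^4T(e^{\lambda u}-1).$$
The coefficient of $u^2$ gives $\lambda=\lambda^2$. Now $F_0$ is the constant functor and $F_1=\mathrm{Tw}$.

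**Step 5: arbitrary dimension.** Let $F'$ be the constant functor if $\lambda=0$, and $\mathrm{Tw}$ if $\lambda=1$. Let $U$ be étale over $\mathbb T^d$. Suppose that $F(\mathcal V)$ and $F'(\mathcal V)$ agree in order $n$, with difference tensor $\delta$.

Take $x\in U(C)$ and $c\in C^d$. On a small disc around $1\in\mathbb T$, the map $T\mapsto(T_i(x)\exp(c_i\log T))_i$ lifts to a map to $U$ that sends $1$ to $x$. Pullback along this map substitutes lifts of $c_iu$ for the $u_i$. The two pullbacks agree by Steps 3 and 4, so $\delta_x(c)=0$.

This holds for all $x$ and $c$, so $\delta=0$. By induction, $F=F'$. This proves Theorem 2. ∎

## 6. Proof of Theorem 3

Recall that an *inscribed* $v$-sheaf is a $v$-sheaf $S$ on test objects that takes pushouts of split thickenings to fibre products. Its tangent bundle is $\mathcal X\mapsto S(\mathcal X[\epsilon])$ [H, §3].

For a test object, put $I_e=H^0(X_P\setminus\infty,\mathcal I)$ and $I_0=H^0(X_P,\mathcal I)=I_e\cap I^+$. For a nilpotent commutative $\mathbb Q_p$-algebra $I$ without unit, let $\hat K(I)=\exp(\mathfrak k\otimes I)$, with the Baker–Campbell–Hausdorff group law. Define $v$-sheaves
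$$K^{\rm lf}=\hat K(I_0)\rtimes\underline K,\qquad \mathrm{Gr}_{\mathfrak k}=\hat K(I^+[1/t])/\hat K(I^+),\qquad\mathcal Z=\tilde Z\times_{Z^\diamond}Z^{\rm lf}.$$

An inclusion of Lie algebras induces an injection of the sheaves $\mathrm{Gr}$. The sheaf $\mathrm{Gr}_{\mathfrak{gl}_r}$ classifies the lattices in $B_{\mathcal X}[1/t]^r$ that reduce to the standard one.

**Lemma 6.1.** *Let $K\subset\mathrm{GL}_r(\mathbb Q_p)$ be compact, and let $\mathbb L$ be the local system associated with $\tilde Z$. Then the map $\mathcal Z\to\mathrm{Gr}_{\mathfrak{gl}_r}$ defined by $\mathrm{Tw}(\mathbb L)$ factors through $\mathrm{Gr}_{\mathfrak k}$.*

*Proof.* By Proposition 2.3, it suffices to treat the jet system on a chart adapted both to $\mathbb L$ and to the adjoint local system $\mathfrak k$.

By (S3) and Lemma 3.1(1), the operator $\theta_i$ lifts to a pro-analytic section $\Theta_i$ of $\mathfrak k\otimes\mathbb B^+$ on $U_\infty$. For a pro-analytic basis $e$ of $M$, we have $\nabla_ie-\Theta_ie\in tM^{\rm pa}$. Applying $\tau$ shows that $\rho_i$ is induced by
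$$X_i=\tau(\Theta_i)\in\mathfrak k\otimes\mathbb B^+[1/t]\otimes\Lambda_n.$$

Now pull back to $\tilde Z\times_ZU_\infty$, where $\mathbb L$ is trivial. Assume inductively that $\mathcal L_n$ has a basis matrix in $\hat K(\mathbb B^+[1/t]\otimes(u)\Lambda_n)$. Lift this matrix to an element $k$ of the same group in order $n+1$. Then $\mathcal L_{n+1}$ has a basis matrix $g=k(1+A)$, with $A$ homogeneous of degree $n+1$.

The description of $\rho_i$ says that the following matrix over $\mathbb B^+[1/t]\otimes\Lambda_n$ is integral:
$$g^{-1}\partial_ig-t^{-1}g^{-1}X_ig=\partial_iA+k^{-1}\partial_ik-t^{-1}k^{-1}X_ik.$$
The last two terms have coefficients in $\mathfrak k\otimes\mathbb B^+[1/t]$. By Euler's identity, $A=A'+A''$, where $A'$ has coefficients in $\mathfrak k\otimes\mathbb B^+[1/t]$, $A''$ is integral, and both are homogeneous of degree $n+1$. Then $k\exp(A')$ is a basis matrix of $\mathcal L_{n+1}$. ∎

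**The period map.** For general $K$, Ado's theorem gives a compact open subgroup $K_0$ with a faithful representation $\sigma$. The space $\tilde Z/K_0$ is étale over $Z$, and replacing $Z$ by it does not change $\mathcal Z$. Lemma 6.1 therefore gives a map
$$\pi:\mathcal Z\to\mathrm{Gr}_{\mathfrak k}.$$
It does not change when $K_0$ shrinks, because $\mathrm{Tw}$ commutes with pullback.

Consider a morphism $(Z,K,\tilde Z)\to(Z',K',\tilde Z')$ with homomorphism $h:K\to K'$. Let $\pi'$ be defined using $(K_0',\sigma')$. Shrink $K_0$ so that $h(K_0)\subset K_0'$, and let $\pi''$ be the map defined by the faithful representation $\sigma\oplus\sigma'h$.

Since $\mathrm{Tw}$ commutes with direct sums and pullbacks, we have $\sigma(\pi'')=\sigma(\pi)$ and $\sigma'h(\pi'')=\sigma'(\pi')$ on $\mathcal Z$. By injectivity, $h(\pi)=\pi'$. Thus $\pi$ is independent of choices and functorial. Applying this to translation by $k\in K$ gives $\pi(\tilde zk,z)=k^{-1}\pi(\tilde z,z)k$.

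**The torsor.** Define
$$\tilde Z^{\rm lf}=\mathcal Z\times_{\mathrm{Gr}_{\mathfrak k}}\hat K(I_e)=\{(\tilde z,z,g):[g]=\pi(\tilde z,z)\}.$$
This is functorial, and its underlying $v$-sheaf is $\tilde Z$. It is inscribed, because that property is preserved by fibre products and by quotients under free group actions [H, §§3.1, 3.7].

The group $\hat K(I_0)$ acts by right multiplication on $g$. An element $k\in K$ acts by $(\tilde z,z,g)\mapsto(\tilde zk,z,k^{-1}gk)$. Since $I_e\cap I^+=I_0$, the resulting action of $K^{\rm lf}$ is simply transitive on each nonempty fibre over $Z^{\rm lf}$.

For the torsor property, it remains to show that $\hat K(I_e)\to\mathrm{Gr}_{\mathfrak k}$ is a surjection of $v$-sheaves. The powers of $\mathcal I$ give a central filtration of these groups. So it suffices to show, for each $\mathcal G=\mathcal I^k/\mathcal I^{k+1}$, that every polar part of $\mathcal G$ at $\infty$ comes $v$-locally from $H^0(X_P\setminus\infty,\mathcal G)$. The obstruction lies in $H^1(X_P,\mathcal G)$. This group vanishes on a pro-étale cover, because the slopes of $\mathcal G$ are nonnegative [FS, Proposition II.3.4(ii)].

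In Howe's setting [H, §11.3], a point above $(\tilde z,z)$ is a trivialization of the $G$-twistor that lifts $\tilde z$. Away from $\infty$, such a trivialization is an element $g\in\hat K(I_e)$. It extends over $\infty$ exactly when $[g]=\pi(\tilde z,z)$. So the two constructions agree.

**The tangent bundle.** Fix a point $(\tilde z,z,g)$ over $\mathcal X$. For a tangent vector $v$ at $z$, write
$$\pi(\tilde z,v)=[g\exp(\epsilon\,\vartheta(v))],\qquad\vartheta(v)\in\mathfrak k\otimes(B_{\mathcal X}[1/t]/B_{\mathcal X}).$$
In the representation $\sigma$, we have $\vartheta(v)=t^{-1}g^{-1}\operatorname{Res}(v)g$. So $\vartheta(v)$ has at most a simple pole.

A tangent vector to $\tilde Z^{\rm lf}$ is a pair $(v,\,g\exp(\epsilon a))$, where $a\in\mathfrak k\otimes H^0(\mathcal X\setminus\infty,\mathcal O)$ has polar part $\vartheta(v)$. This is the fibre product in the statement.

When $\mathcal I=0$, holomorphy for the identity map and $\Lambda=\mathbb Q_p$ gives $\vartheta=t^{-1}\theta$. This is the geometric Sen morphism, and Theorem 3 follows. ∎
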